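# The five-message capacity region of the MIMO Gaussian broadcast channel, with an exponential strong converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Liu, Poor and Shamai found the capacity region of the two-receiver MIMO Gaussian broadcast channel with one common and two confidential messages. We determine the region with all five messages: one common, two private and two confidential. We also prove an exponential strong converse, and we find the exact region for every fixed tolerance on error and leakage. This includes the full capacity-equivocation region. The main tool replaces any nested family of auxiliary variables, at any blocklength, by a single nested family of Gaussian covariances.

## 1. Model and previous results

Logarithms are natural. For $k\in\{1,2\}$ write $k'=3-k$. The channel is
$$Y_{k,i}=G_kX_i+Z_{k,i},\qquad i=1,\dots,n,$$
where $X_i\in\mathbb R^t$ and $G_1,G_2$ are arbitrary real matrices. The noise pairs are i.i.d. in time and independent of the messages and input. Each $Z_{k,i}$ is standard Gaussian.

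Fix a nonempty compact convex set $\mathcal S$ of positive semidefinite matrices. Every codeword must satisfy $\frac1n\sum_iX_iX_i^{\mathsf T}\preceq S$ for some $S\in\mathcal S$. This covers the matrix and total power constraints of [1], as well as per-antenna constraints. Put $\Gamma=\max_{k,\,S\in\mathcal S}\operatorname{tr}(G_kSG_k^{\mathsf T})$.

A code has five independent uniform messages $M_0,W_1,W_2,T_1,T_2$ and a stochastic encoder. Receiver $k$ decodes $M_0$ and $M_k=(W_k,T_k)$. The part $T_k$ is confidential, and $W_k$ has no secrecy requirement. The rate vector is
$$r=(R_0,R_1,R_2,E_1,E_2),\qquad nR_j=H(M_j),\quad nE_k=H(T_k).$$
It lies in $\Omega=\{r\ge0:E_1\le R_1,\ E_2\le R_2\}$. Let $\varepsilon$ be the probability that some receiver errs, and let
$$\delta_k=d_{\rm TV}\big(P_{T_kY_{k'}^n},\,P_{T_k}\times P_{Y_{k'}^n}\big).$$
The capacity region is the set of limiting rate vectors of code sequences with $\varepsilon,\delta_1,\delta_2\to0$.

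The best previous results determine the following three-dimensional sections, up to exchanging the receivers. They use weak converses and, where secrecy is required, weak secrecy.

| Section | Reference |
|---|---|
| $E_1=R_1,\ E_2=R_2$ | Liu–Liu–Poor–Shamai [1, Theorem 2]; Ekrem–Ulukus [2] |
| $R_2=E_2=0$ | Ekrem–Ulukus [3]; [1, Theorem 1] when also $R_0=0$ |
| $E_1=E_2=0$ | Geng–Nair [4] |
| $E_1=R_1,\ E_2=0$ | Goldfeld–Permuter [5] |

Goldfeld, Kramer and Permuter [6] gave inner and outer bounds for discrete channels with two leakage constraints. They showed that these match for semi-deterministic channels, physically degraded channels and degraded message sets.

Strong converses are known for the scalar Gaussian broadcast channel [7], with second-order terms in [8], and for discrete broadcast and wiretap channels [9, 10]. To my knowledge, the five-dimensional MIMO region was not known, and neither was a strong converse for the MIMO regions in the table.

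## 2. New results

Define
$$f_k(K)=\tfrac12\log\det(I+G_kKG_k^{\mathsf T}),\qquad g=f_1-f_2.$$
For $0\preceq B\preceq K\preceq S$, put
$$c=\min_k\,[f_k(S)-f_k(K)],\qquad a_1=f_1(B),\qquad a_2=f_2(K)-f_2(B),$$
$$s_1=g(B),\qquad s_2=g(B)-g(K).$$
Note that $a_1-s_1=f_2(B)\ge0$ and $a_2-s_2=f_1(K)-f_1(B)\ge0$.

Let $\mathcal O_1(S)$ be the set of $r\in\mathbb R^5$ such that, for some $0\preceq B\preceq K\preceq S$,
$$
\begin{gathered}
R_0\le c,\qquad R_0+R_2\le c+a_2,\qquad R_0+R_1+R_2\le c+a_1+a_2,\\
E_1\le s_1,\qquad E_2\le s_2 .
\end{gathered}\tag{1}
$$
Define $\mathcal O_2(S)$ by exchanging the receivers throughout. Set
$$\mathcal O=\bigcup_{S\in\mathcal S}\big(\mathcal O_1(S)\cap\mathcal O_2(S)\big),\qquad \mathcal C=\Omega\cap\mathcal O.$$
The set $\mathcal O$ is closed, by compactness of the parameters. Decreasing a coordinate preserves membership in $\mathcal O$.

A *dirty-paper point* is a vector
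$$(c_0,\ a_1+c_1,\ a_2+c_2,\ s_1^+,\ s_2^+),\qquad c_j\ge0,\quad c_0+c_1+c_2=c,\tag{2}$$
with $S\in\mathcal S$, or such a vector with the receivers exchanged.

**Theorem 1 (capacity).** The capacity region is $\mathcal C$. It also equals the set of points of $\Omega$ dominated coordinatewise by a convex combination of dirty-paper points. At every interior point, $\varepsilon$, $\delta_k$ and $I(T_k;Y_{k'}^n)$ can all be made exponentially small in $n$.

When $E_k=R_k$ for both $k$, the region reduces to $R_0\le c$ and $R_k\le s_k$. This is [1, Theorem 2], with $K=S-B_0$ and $B=B_1$.

**Theorem 2 (exponential strong converse).** Suppose a code of length $n$ has $\gamma:=1-\varepsilon-\delta_1-\delta_2>0$, and put $\tau=\log(4/\gamma)$. Then
$$r-\Big(\frac{4\tau}n+4\sqrt{\frac{2\Gamma\tau}n}\Big)\mathbf 1\in\mathcal O,$$
where $\mathbf 1$ is the all-ones vector. In particular, if the rates of a code sequence converge to a point outside $\mathcal C$, then $\varepsilon+\delta_1+\delta_2\ge1-e^{-\theta n}$ for some $\theta>0$ and all large $n$.

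For $k=1,2$, let $\mathcal C_k$ be the set of $r\in\Omega$ that lie in $\mathcal C$ after $E_{k'}$ is replaced by $0$. Define $\mathcal C_0$ likewise, replacing both $E_1$ and $E_2$ by $0$.

**Theorem 3 (all tolerances).** Fix $\bar\varepsilon\in[0,1)$ and require $\limsup\varepsilon\le\bar\varepsilon$.

(a) Under the constraints $\limsup\delta_k\le\bar\delta_k$, where $\bar\delta_k\in[0,1]$, the achievable region is $\mathcal C$ if $\bar\varepsilon+\bar\delta_1+\bar\delta_2<1$. Otherwise it is
$$\mathcal C_0\cap\bigcap_{k:\ \bar\varepsilon+\bar\delta_k<1}\mathcal C_k .$$

(b) Impose instead the constraints $\limsup\frac1nI(M_k;Y_{k'}^n)\le L_k$, where $L_k\ge0$. Then $(R_0,R_1,R_2)$ is achievable if and only if
$$\Big(R_0,R_1,R_2,\big(R_1-\tfrac{L_1}{1-\bar\varepsilon}\big)^+,\big(R_2-\tfrac{L_2}{1-\bar\varepsilon}\big)^+\Big)\in\mathcal C.$$

With $\bar\varepsilon=0$, part (b) says that $\mathcal C$ is also the full capacity-equivocation region. Section 7 shows that $\mathcal C$ can exceed the convex hull of the known sections, and that the threshold in (a) is sharp.

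## 3. Gaussian replacement

Fix $S\succeq0$ and $m\ge1$. An *$n$-letter chain* is a tuple $(X^n,U_1,\dots,U_m)$ of standard Borel random variables, independent of the noise, such that each $U_l$ is a function of $U_{l+1}$ and $\frac1n\sum_i\mathbb EX_iX_i^{\mathsf T}\preceq S$. Its *profile* is the vector
$$x_{kl}=\tfrac1nI(X^n;Y_k^n\mid U_l),\qquad k=1,2,\quad l=1,\dots,m.$$
A *Gaussian profile* is a vector $y_{kl}=f_k(K_l)$ with $S\succeq K_1\succeq\dots\succeq K_m\succeq0$. The Gaussian profiles form a compact set.

**Lemma 1.** For every profile $x$ there are a Gaussian profile $y$ and numbers $u_l\ge0$ such that $x_{kl}=y_{kl}+u_l$ for all $k,l$.

The excess $u_l$ is the same at both receivers, so it cancels from every secrecy bound. The proof builds on the doubling and rotation idea of Geng and Nair [4].

*Proof.* Profiles depend only on the marginal channels, so take the two noises independent. Let $\mathcal P$ be the closure of the set of one-letter profiles. It is compact, since $0\le x_{kl}\le f_k(S)$. It is convex, since a time-sharing variable can be appended to every $U_l$. In Steps 2 and 3 we assume that $G_1,G_2$ are injective.

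**Step 1: reduction to one letter.** Put $V_i=(Y_1^{i-1},Y_{2,i+1}^n)$. For $U=U_l$, memorylessness and the chain rule give
$$I(X^n;Y_1^n|U)=\sum_i\big[I(X_i;Y_{1,i}|U,V_i)+I(Y_{2,i+1}^n;Y_{1,i}|U,Y_1^{i-1})\big],$$
$$I(X^n;Y_2^n|U)=\sum_i\big[I(X_i;Y_{2,i}|U,V_i)+I(Y_1^{i-1};Y_{2,i}|U,Y_{2,i+1}^n)\big].$$
In both lines the second terms sum to
$$J_l=\sum_{i<j}I(Y_{1,i};Y_{2,j}\mid U_l,Y_1^{i-1},Y_{2,j+1}^n)\ge0.$$
This is the Csiszár sum identity [11]. Let $\iota$ be an independent uniform time index. The input $X_\iota$ with auxiliaries $(\iota,V_\iota,U_l)$ is a one-letter chain. Hence
$$x_{kl}=z_{kl}+J_l/n\quad\text{for some }z\in\mathcal P.\tag{3}$$
It therefore suffices to prove the conclusion for every $x\in\mathcal P$.

**Step 2: linear minimizers are Gaussian.** Suppose $y$ minimizes $\sum w_{kl}y_{kl}$ over $\mathcal P$, where $w_{1l}+w_{2l}>0$ for every $l$. We show that $y$ is a Gaussian profile.

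Choose one-letter chains, indexed by $N$, whose profiles $y^N$ tend to $y$. Take two independent copies of the $N$th chain and put $X_\pm=(X\pm X')/\sqrt2$. The input $(X_+,X_-)$ with auxiliaries $(U_l,U_l')$ is a two-letter chain. By rotation invariance of the noise, its profile is $y^N$. Now (3) and the minimality of $y$ give
$$\sum_{k,l} w_{kl}(y^N_{kl}-y_{kl})\ge\tfrac12\sum_l(w_{1l}+w_{2l})J_l^N.$$
Thus, for every $l$,
$$J_l^N=I(G_1X_++Z_1;\,G_2X_-+Z_2\mid U_l,U_l')\to0.\tag{4}$$

Fix $l$. Let $\mathcal M$ be the space of probability measures on $\mathbb R^t$ with the weak topology. Let $\mu_N$ be the distribution on $\mathcal M$ of the conditional law of $X$ given $U_l$. Write $\sigma(p)=\int\|x\|^2dp$.

The sets $\mathcal M_R=\{\sigma\le R\}$ are compact, and $\int\sigma\,d\mu_N\le\operatorname{tr}S$. By Prokhorov's theorem, $\mu_N\to\mu$ weakly along a subsequence, and $\int\sigma\,d\mu\le\operatorname{tr}S$. We take one subsequence that works for all $l$.

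For independent $X\sim p$ and $X'\sim q$, put $j(p,q)=I(G_1X_++Z_1;G_2X_-+Z_2)$. This function is nonnegative and weakly lower semicontinuous, and $J_l^N=\iint j\,d\mu_Nd\mu_N$. By (4), $j=0$ holds $(\mu\times\mu)$-almost everywhere.

If $j(p,q)=0$, the joint characteristic function of the two outputs factors. Divide by the nonvanishing characteristic functions of the noises. Since the $G_k$ are injective, it follows that $X_+$ and $X_-$ are independent.

The Kac–Bernstein theorem states that two independent real variables with independent sum and difference are Gaussian with equal, possibly zero, variances. Applied to every linear projection, it shows that $p$ and $q$ are Gaussian with the same covariance. By Fubini's theorem, there is one matrix $K_l$ such that $\mu$-almost every $p$ is Gaussian with covariance $K_l$.

We next claim that, for every matrix $G$,
$$I(X;GX+Z\mid U_l)\longrightarrow\tfrac12\log\det(I+GK_lG^{\mathsf T})\tag{5}$$
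along the subsequence. The left side is $\int\phi\,d\mu_N$, where $\phi(p)=I(X;GX+Z)$ for $X\sim p$. The right side is $\int\phi\,d\mu$.

The function $\phi$ is continuous on each $\mathcal M_R$. Indeed, weak convergence of inputs gives pointwise convergence of the output densities $q$, which are bounded by $1$. Their entropy integrals therefore converge on every ball. The tails are uniformly small, because second moments are bounded and
$$0\le-q(v)\log q(v)\le\|v\|q(v)+e^{-\|v\|}.$$

The Gaussian capacity bound gives $0\le\phi\le C\sqrt\sigma$ for a constant $C$. By Tietze's theorem, $\phi|_{\mathcal M_R}$ has a continuous extension to $\mathcal M$ with values in $[0,C\sqrt R]$. Replacing $\phi$ by this extension changes its integral under $\mu_N$ or $\mu$ by at most $C\operatorname{tr}S/\sqrt R$. Letting $N\to\infty$ and then $R\to\infty$ proves (5).

Taking $G=G_k$ in (5) gives $y_{kl}=f_k(K_l)$. Now take $G=v^{\mathsf T}$ for an arbitrary vector $v$. The left side of (5) is nonincreasing in $l$ and is at most $\frac12\log(1+v^{\mathsf T}Sv)$. Hence $S\succeq K_1\succeq\dots\succeq K_m$, as required.

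**Step 3: arbitrary points of $\mathcal P$.** Given $x\in\mathcal P$ and $\eta>0$, let $y^\eta$ minimize over $\mathcal P$ the continuously differentiable function
$$\Phi_\eta(y)=\sum_l\Big[(y_{1l}-y_{2l}-x_{1l}+x_{2l})^2+\big((y_{2l}-x_{2l})^+\big)^2+\eta\,y_{2l}\Big].$$
Since $\mathcal P$ is convex, $y^\eta$ also minimizes the linear functional with coefficients $w=\nabla\Phi_\eta(y^\eta)$. These satisfy
$$w_{1l}+w_{2l}=2(y^\eta_{2l}-x_{2l})^++\eta>0.$$
By Step 2, $y^\eta$ is a Gaussian profile.

As $\eta\to0$ we have $0\le\Phi_\eta(y^\eta)\le\Phi_\eta(x)\to0$. Any limit point $y$ is therefore a Gaussian profile with $y_{1l}-y_{2l}=x_{1l}-x_{2l}$ and $y_{2l}\le x_{2l}$. Set $u_l=x_{2l}-y_{2l}$.

**Step 4: arbitrary channel matrices.** Append the rows of $\kappa I$ to each $G_k$, with fresh independent noise. The new matrices are injective. Every profile coordinate, and every $f_k(K)$ with $0\preceq K\preceq S$, changes by at most $\kappa^2\operatorname{tr}S/2$, which bounds the capacity of the added output. Apply the injective case, let $\kappa\to0$, and take a convergent subsequence of the bounded parameters $K_l,u_l$. ∎

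The next lemma removes artificial noise from the converse. It is a form of the matrix fact behind the rectangular secrecy region discussed in [1].

**Lemma 2.** If $0\preceq A\preceq B$, then some $0\preceq B'\preceq B$ satisfies $g(B')\ge g(B)-g(A)$.

*Proof.* Assume $B\ne0$. Write $B=\Psi\Psi^{\mathsf T}$ and $A=\Psi\Theta\Psi^{\mathsf T}$, where $\Psi$ has full column rank and $\Theta$ is diagonal with entries in $[0,1]$. Put $C_k=I+\Psi^{\mathsf T}G_k^{\mathsf T}G_k\Psi$.

The quantity $e^{2f_k(A)}=\det(I+(C_k-I)\Theta)$ is affine in each diagonal entry of $\Theta$. It is thus a convex combination of its values at the coordinate projections, with weights independent of $k$. Consequently, some orthogonal projection $\Pi$ satisfies $g(\Psi\Pi\Psi^{\mathsf T})\le g(A)$.

For any orthogonal projection $\Pi$ and any matrix $N$ whose columns form a basis of its range,
$$g(\Psi\Pi\Psi^{\mathsf T})=\tfrac12\log\frac{\det N^{\mathsf T}C_1N}{\det N^{\mathsf T}C_2N}.$$
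Empty determinants equal $1$. Let $N'$ be a basis matrix of the $C_2$-orthogonal complement of that range, and let $\Pi'$ be the orthogonal projection onto this complement.

In the basis $[N\ N']$, the form $C_2$ is block diagonal. By Fischer's inequality, the determinant of the form $C_1$ is at most the product of the determinants of its two diagonal blocks. Hence
$$g(B)\le g(\Psi\Pi\Psi^{\mathsf T})+g(\Psi\Pi'\Psi^{\mathsf T}).$$
Take $B'=\Psi\Pi'\Psi^{\mathsf T}$. ∎

## 4. The converse

We condition on a success event, as in Tyagi and Watanabe [10]. Conditioning distorts the noise. We control the effect through the regularity of Gaussian-smoothed densities, an idea of Polyanskiy and Wu [12].

**Proposition 3.** Let $P$ be the law induced by a code. Let $\mathcal E$ be an event on which both receivers decode correctly, with $P(\mathcal E)=e^{-d}$. Put $Q=P(\cdot\mid\mathcal E)$ and $\beta=d+2\sqrt{2n\Gamma d}$. Then
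$$\hat r:=\Big(R_0,R_1,R_2,\tfrac1nH_Q(M_1|Y_2^n),\tfrac1nH_Q(M_2|Y_1^n)\Big)-\frac{2\beta}n\mathbf 1\in\mathcal O.$$

*Proof.* Write $M=(M_0,M_1,M_2)$. Let $\bar Q$ be the law obtained by drawing $(M,X^n)$ from $Q$ and passing $X^n$ through the channel with fresh noise. The chain rule gives $D(Q\|\bar Q)\le D(Q\|P)=d$. Since $\mathcal S$ is compact and convex, some $S\in\mathcal S$ satisfies $\frac1n\sum_i\mathbb E_QX_iX_i^{\mathsf T}\preceq S$.

**Comparison of $Q$ and $\bar Q$.** Fix $k$, write $Y=Y_k^n$, and let $\mathcal N$ be the standard Gaussian law on its space. For a function $U$ of $M$, define
$$\psi_u(y)=\log\frac{d\bar Q_{Y|U=u}}{d\mathcal N}(y)=\log\mathbb E_Q\big[e^{\langle y,\zeta\rangle-\|\zeta\|^2/2}\bigm|U=u\big],$$
where $\zeta=(G_kX_i)_{i\le n}$. Since $\|\zeta\|^2\le n\Gamma$, each $\psi_u$ is $\sqrt{n\Gamma}$-Lipschitz.

Put $\chi=\psi_U(Y)-\mathbb E_{\bar Q}[\psi_U(Y)|M,X^n]$. Gaussian concentration for Lipschitz functions gives $\mathbb E_{\bar Q}e^{\lambda\chi}\le e^{\lambda^2n\Gamma/2}$ for all real $\lambda$. The Donsker–Varadhan inequality then gives $\lambda\mathbb E_Q\chi\le d+\lambda^2n\Gamma/2$. The two laws agree on $(M,X^n)$, so optimizing over $\lambda$ yields
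$$|\mathbb E_Q\psi_U(Y)-\mathbb E_{\bar Q}\psi_U(Y)|\le\sqrt{2n\Gamma d}.$$

We also have the identity
$$D(Q_{UY}\|Q_U\times\mathcal N)-D(\bar Q_{UY}\|Q_U\times\mathcal N)=D(Q_{UY}\|\bar Q_{UY})+\mathbb E_Q\psi_U(Y)-\mathbb E_{\bar Q}\psi_U(Y).$$
The first term on the right lies in $[0,d]$. So the left side lies in an interval of length $\beta$ that does not depend on $U$. Suppose $U$ is a function of $U'$, itself a function of $M$. Subtracting the identities for $U'$ and $U$ gives
$$|I_Q(U';Y_k^n|U)-I_{\bar Q}(U';Y_k^n|U)|\le\beta.\tag{6}$$

**Bounds under $Q$.** Set $U_1=M_0$, $U_2=(M_0,M_2)$ and $U_3=M$. Since $Q\le e^dP$, we have $H_Q(M)\ge n(R_0+R_1+R_2)-d$. Thus each $M_j$ has entropy at least $nR_j-d$, even given the other two messages. Decoding is error-free under $Q$, so
$$
\begin{aligned}
nR_0-d&\le I_Q(U_1;Y_k^n),\qquad k=1,2,\\
nR_2-d&\le I_Q(U_2;Y_2^n|U_1),\\
nR_1-d&\le I_Q(U_3;Y_1^n|U_2),\\
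H_Q(M_1|Y_2^n)&=I_Q(U_3;Y_1^n|U_2)-I_Q(U_3;Y_2^n|U_2),\\
H_Q(M_2|Y_1^n)&=I_Q(U_2;Y_2^n|U_1)-I_Q(U_2;Y_1^n|U_1).
\end{aligned}
$$

**Gaussian replacement.** Use (6) to pass to $\bar Q$. Under that law,
$$I(U';Y_k^n|U)=I(X^n;Y_k^n|U)-I(X^n;Y_k^n|U'),\qquad I(X^n;Y_k^n)\le nf_k(S).$$
Apply Lemma 1 to $(X^n,U_1,U_2,U_3)$ under $\bar Q$, and call the resulting matrices $K\succeq B\succeq A$. Since $d\le\beta$, the coordinates of $\hat r$ satisfy
$$\hat R_0\le c-u_1,\qquad \hat R_2\le f_2(K)-f_2(B)+u_1-u_2,\qquad \hat R_1\le f_1(B)+u_2,$$
$$\hat E_1\le g(B)-g(A),\qquad \hat E_2\le g(B)-g(K).$$
Adding the rate bounds successively gives
$$\hat R_0\le c,\qquad\hat R_0+\hat R_2\le c+f_2(K)-f_2(B),\qquad\hat R_0+\hat R_1+\hat R_2\le c+f_2(K)+g(B).$$

Let $B^*$ maximize $g$ over $0\preceq B^*\preceq B$. Then $f_2(B^*)\le f_2(B)$ and $g(B^*)\ge g(B)$. By Lemma 2, also $g(B^*)\ge g(B)-g(A)$. Hence $\hat r$ satisfies (1) with $(K,B^*)$, so $\hat r\in\mathcal O_1(S)$. Exchanging the receivers gives $\hat r\in\mathcal O_2(S)$ for the same $S$. ∎

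**Proof of Theorem 2.** Put $i_k=nE_k+\log P(T_k|Y_{k'}^n)$. Under $P_{T_k}\times P_{Y_{k'}^n}$, the variable $e^{i_k}$ has mean $1$. By Markov's inequality and the definition of $\delta_k$,
$$P(i_k>\tau)\le\delta_k+e^{-\tau}.$$
Let $\mathcal E$ be the event that decoding is correct and $i_1,i_2\le\tau$. Then $P(\mathcal E)\ge\gamma-2e^{-\tau}=\gamma/2$, so $d\le\tau$. Moreover,
$$H_Q(M_k|Y_{k'}^n)\ge H_Q(T_k|Y_{k'}^n)\ge-\mathbb E_Q\log P(T_k|Y_{k'}^n)-D(Q\|P)\ge nE_k-2\tau.$$
Proposition 3 now gives the stated bound.

If the rates converge to a point outside $\mathcal C$, that point lies in $\Omega$ and has positive distance from the closed set $\mathcal O$. For large $n$, the bound therefore forces either $\gamma\le0$ or $\tau\ge\theta'n$, for a fixed $\theta'>0$. In both cases $\gamma\le4e^{-\theta'n}$. ∎

## 5. Achievability and proof of Theorem 1

The scheme combines Costa's dirty-paper coding [13] with a likelihood encoder, used for leakage constraints in [6]. We analyze it by the known method of comparison with a planted law; see, for example, [14]. We give the details because we need exponential decay for Gaussian alphabets.

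### Packing and covering

Let $(V,O)$ be jointly Gaussian with $I(V;O)<\infty$. Let $\rho$ be the density of $P_{VO}^n$ with respect to $P_V^n\times P_O^n$. Consider $N$ independent words $V^n(j)\sim P_V^n$, with $\frac1n\log N\to R$.

* **Packing.** If $R<I(V;O)$ and $O^n$ is generated from one of the words, that word can be identified with exponentially small error. Indeed, decoding with threshold $h$ has error at most $P_{VO}^n(\rho\le h)+N/h$.
* **Covering.** If $R>I(V;O)$ and $O^n\sim P_O^n$ is independent of the words, then $\mathbb E|N^{-1}\sum_j\rho(V^n(j),O^n)-1|$ is exponentially small. Indeed, truncating $\rho$ at $h$ and bounding the variance given $O^n$ yields the bound $2P_{VO}^n(\rho>h)+\sqrt{h/N}$.

In both cases take $\frac1n\log h$ strictly between $R$ and $I(V;O)$. Chernoff's bound applies because $\log\rho$ is a sum of i.i.d. quadratic functions of Gaussian vectors.

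### The code

Fix $0\preceq B\preceq K\preceq S\in\mathcal S$. Let $\xi_0,\xi_1,\xi_2$ be independent centered Gaussian vectors with covariances $S-K$, $B$ and $K-B$. Define
$$F=BG_1^{\mathsf T}(I+G_1BG_1^{\mathsf T})^{-1},\qquad V=\xi_1+FG_1\xi_2,\qquad\tilde Y_k=G_k(\xi_1+\xi_2)+Z_k.$$
The vector $V$ lies in the range of $B$, so $I_*:=I(V;\xi_2)$ is finite.

The vector $V-F\tilde Y_1=\xi_1-F(G_1\xi_1+Z_1)$ is a linear estimation error. It is independent of $(G_1\xi_1+Z_1,\xi_2)$, and hence of $\tilde Y_1$. With entropies taken on the range of $B$, we get $h(V|\tilde Y_1)=h(\xi_1|G_1\xi_1+Z_1)$ and $h(V|\xi_2)=h(\xi_1)$. These identities and the chain rule give
$$
\begin{aligned}
I(V;\tilde Y_1)&=I_*+a_1,&\qquad I(\xi_2;\tilde Y_2)&=a_2,\\
I(V;\xi_2,\tilde Y_2)&=I_*+a_1-s_1,&\qquad I(\xi_2;V,\tilde Y_1)&=a_2-s_2.
\end{aligned}\tag{7}
$$

Fix $\eta>0$. Use independent uniform bit strings $N_0$, of rate $(c-2\eta)^+$, and $N_k=(T_k,J_k)$, of rate $(a_k-2\eta)^+$. The part $T_k$ has rate $(s_k-3\eta)^+$. The string $N_0$ carries $M_0$ and any desired portions of $W_1,W_2$, and $J_k$ carries the rest of $W_k$. An empty string needs neither decoding nor protection.

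Draw independent i.i.d. codebooks $\xi_0^n(n_0)$, $\xi_2^n(n_2)$ and $V^n(n_1,\lambda)$, where $\lambda$ ranges over a set $\mathcal L$ of rate $I_*+\eta$. Let $w$ be the likelihood ratio $\rho$ for the pair $(V,\xi_2)$. The encoder selects $\Lambda=\lambda$ with probability proportional to
$$w_\lambda=w(V^n(N_1,\lambda),\xi_2^n(N_2)).$$
It sends $\xi_0+\xi_2+V-FG_1\xi_2$, computed letter by letter from the selected words.

Let $P$ be the resulting law, including the codebooks. Define a probability law $P^*$ by replacing the selection probability with $w_\lambda/|\mathcal L|$. By covering,
$$2d_{\rm TV}(P,P^*)=\mathbb E\Big||\mathcal L|^{-1}\sum_\lambda w_\lambda-1\Big|$$
is exponentially small. Under $P^*$, all indices are independent and uniform, and the selected words have the i.i.d. law of $(\xi_0,\xi_2,V)$. All other words are independent of them and keep their original laws.

**Reliability under $P^*$.** Each receiver decodes $N_0$, since $I(\xi_0;Y_k)=f_k(S)-f_k(K)\ge c$. It subtracts the contribution of that word to obtain $\tilde Y_k^n$. By packing and (7), receiver 2 decodes $N_2$, and receiver 1 decodes $(N_1,\Lambda)$ when $N_1$ is nonempty. All errors are exponentially small.

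**Secrecy of a nonempty $T_1$.** Consider the codebooks together with $(N_0,N_2,T_1,\tilde Y_2^n)$. Define a reference law as follows. The codebooks have their original law, the indices are independent and uniform, and $\tilde Y_2^n$ is drawn from $P_{\tilde Y_2|\xi_2}^n(\cdot|\xi_2^n(N_2))$.

The density of $P^*$ with respect to this law is the average over $(j_1,\lambda)$ of
$$w(v,\xi)\,\frac{p(\tilde Y_2^n|v,\xi)}{p(\tilde Y_2^n|\xi)},\qquad v=V^n(T_1,j_1,\lambda),\quad\xi=\xi_2^n(N_2).$$
This expression is the likelihood ratio for the pair $V$ and $O=(\xi_2,\tilde Y_2)$. The averaging rate is $I_*+a_1-s_1+2\eta$. By covering and (7), the two laws are exponentially close.

**Secrecy of a nonempty $T_2$.** Consider the codebooks together with $(N_0,N_1,\Lambda,T_2,\tilde Y_1^n)$. Use the analogous reference law, with $\tilde Y_1^n$ drawn from $P_{\tilde Y_1|V}^n(\cdot|V^n(N_1,\Lambda))$. The density of $P^*$ is now the average over $j_2$ of
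$$w(v,\xi)\,\frac{p(\tilde Y_1^n|v,\xi)}{p(\tilde Y_1^n|v)},\qquad v=V^n(N_1,\Lambda),\quad\xi=\xi_2^n(T_2,j_2).$$
This is the likelihood ratio for the pair $\xi_2$ and $O=(V,\tilde Y_1)$. The averaging rate is $a_2-s_2+\eta$, so covering applies again.

**Fixing the code.** Under its reference law, $T_k$ is uniform and independent of the pair consisting of the codebooks and $Y_{k'}^n$. By the triangle inequality, the codebook average of $\varepsilon+\delta_1+\delta_2$ is exponentially small.

To meet the power constraint, run the construction with $(S,K,B)$ scaled by $1-\eta$. Under $P^*$ the input is then i.i.d. $\mathcal N(0,(1-\eta)S)$, so it violates the constraint with exponentially small probability. Send zero in that event. Some fixed codebook then has exponentially small $\varepsilon+\delta_1+\delta_2$.

Finally, continuity of entropy gives $I(T_k;Y_{k'}^n)\le nE_k\delta_k+h_2(\delta_k)$, where $h_2$ is the binary entropy. This is also exponentially small.

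### Matching the converse

Call a rate vector *good* if bit-string codes achieve it with exponential decay. Letting $\eta\to0$ shows that every dirty-paper point is a limit of good vectors. Good vectors form a convex set, by time sharing.

If $r$ is good and $r'\in\Omega$ satisfies $r'\le r$, then $r'$ is good. To see this, use surplus confidential positions for private bits where needed, and fill unused positions with random bits.

Let $\mathcal D$ be the set of vectors dominated by convex combinations of dirty-paper points. It is closed and convex. The preceding remarks show that every point of $\Omega\cap\mathcal D$ is a limit of good vectors. A diagonal argument and Theorem 2 give
$$\Omega\cap\mathcal D\subseteq\text{capacity region}\subseteq\mathcal C.$$

It remains to show $\mathcal C\subseteq\mathcal D$. Let $r\in\mathcal C$ and take nonnegative weights $\lambda_0,\lambda_1,\lambda_2,\mu_1,\mu_2$. By symmetry assume $\lambda_2\ge\lambda_1$, and put $\lambda_*=\max(\lambda_0,\lambda_2)$. Multiply the five inequalities in (1) by
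$$\lambda_*-\lambda_2,\qquad\lambda_2-\lambda_1,\qquad\lambda_1,\qquad\mu_1,\qquad\mu_2,$$
respectively, and add. Since $R_0\ge0$,
$$\sum_j\lambda_jR_j+\sum_k\mu_kE_k\le\lambda_*c+\lambda_1a_1+\lambda_2a_2+\mu_1s_1^++\mu_2s_2^+.$$
The right side is the weighted sum at a point (2) with $c_0=c$ or $c_2=c$. Any hyperplane separating $r$ from $\mathcal D$ would have nonnegative weights, so none exists. Hence $r\in\mathcal D$.

Every interior point of $\mathcal C$ is dominated by a good vector and is therefore good. This proves Theorem 1. ∎

## 6. Proof of Theorem 3

Analogous dependence on the tolerances is known for the discrete wiretap channel [10, 15].

**Converse for (a).** If $\bar\varepsilon+\bar\delta_1+\bar\delta_2<1$, apply Theorem 2 directly. If $\bar\varepsilon+\bar\delta_k<1$, regard $T_{k'}$ as part of $W_{k'}$ and apply Theorem 2 to obtain $r\in\mathcal C_k$. Regarding both confidential messages as private always gives $r\in\mathcal C_0$.

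**Converse for (b).** Let $\mathcal E$ be the event of correct decoding, and let $Q=P(\cdot|\mathcal E)$. Conditioning on the indicator of $\mathcal E$ gives
$$H(M_k|Y_{k'}^n)\le\log2+P(\mathcal E)H_Q(M_k|Y_{k'}^n)+(1-P(\mathcal E))nR_k.$$
Therefore
$$H_Q(M_k|Y_{k'}^n)\ge\Big(nR_k-\frac{I(M_k;Y_{k'}^n)+\log2}{1-\varepsilon}\Big)^+.$$
Apply Proposition 3, noting that $d$ stays bounded, and let $n\to\infty$.

**Achievability.** The encoder chooses one of at most four modes at random, independently of the messages. One mode, chosen with probability $\bar\varepsilon$, sends zero. The other modes use codes from Theorem 1, trimmed to common message lengths.

The mode can be announced at no cost in rate. If $G_kSG_k^{\mathsf T}=0$ for all $S\in\mathcal S$, then $R_0=R_k=0$, and we give receiver $k$ nothing to decode. By convexity of $\mathcal S$, there are $S\in\mathcal S$ and a vector $x$ with $xx^{\mathsf T}\preceq S$ and $G_kx\ne0$ for every remaining receiver. Repeating each of two mode bits $\lceil\sqrt n\rceil$ times as $\pm x$ conveys the mode with vanishing error. Thus $\limsup\varepsilon\le\bar\varepsilon$.

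For (a), Theorem 1 covers the case $\bar\varepsilon+\bar\delta_1+\bar\delta_2<1$. In the other case, note that $\delta_k$ is at most the average of its values over the modes, and that the silent mode contributes zero.

* If $\bar\varepsilon+\bar\delta_k\ge1$ for both $k$, use a code for $\mathcal C_0$ with probability $1-\bar\varepsilon$.
* If exactly one $k$ has $\bar\varepsilon+\bar\delta_k<1$, use a code for $\mathcal C_k$ with probability $1-\bar\varepsilon$.
* If both have $\bar\varepsilon+\bar\delta_k<1$, use a code for $\mathcal C_k$ with probability $p_k$, where $p_1+p_2=1-\bar\varepsilon$ and $p_k\le\bar\delta_{k'}$. Such probabilities exist because $\bar\delta_1+\bar\delta_2\ge1-\bar\varepsilon$.

In each case $\limsup\delta_k\le\bar\delta_k$.

For (b), use a code for the displayed point of $\mathcal C$ with probability $1-\bar\varepsilon$. Revealing the mode can only increase the leakage, so
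$$\tfrac1nI(M_k;Y_{k'}^n)\le(1-\bar\varepsilon)(R_k-E_k)+o(1)\le L_k+o(1).\qquad∎$$

## 7. An example

Take $G_1=\operatorname{diag}(\sqrt3,1)$, $G_2=\operatorname{diag}(1,\sqrt3)$ and $\mathcal S=\{I\}$. Put $b=\frac12\log2$. If $0\preceq B\preceq I$ has diagonal entries $p,q$, then
$$e^{2g(B)}=\frac{1+3p+q+3\det B}{1+p+3q+3\det B}.$$
This ratio is at least $2$ exactly when $p\ge1+5q+3\det B$. So the maximum of $g$ is $b$, attained only at $B_*=\operatorname{diag}(1,0)$.

**The known sections do not generate $\mathcal C$.** By (1) and symmetry, every point of $\mathcal C$ has $E_1\le b$, $E_2\le b$ and $R_1+R_2\le f_2(I)+b=4b$. The choice $K=I$, $B=B_*$ gives the point $(0,2b,2b,b,b)$, which attains all three bounds.

Each section in Section 1 has $E_1=0$, or $E_2=0$, or $(E_1,E_2)=(R_1,R_2)$. No such point attains all three bounds. Hence $(0,2b,2b,b,b)$ lies outside the convex hull of those sections.

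**The threshold $\bar\varepsilon+\bar\delta_1+\bar\delta_2=1$ is sharp.** Let $r=(\frac12\log\frac32,b,b,b,b)$. The choice $K=\operatorname{diag}(1,\frac13)$, $B=B_*$ gives
$$c=\tfrac12\log\tfrac32,\qquad a_1=2b,\qquad a_2=s_1=b.$$
Thus $r\in\mathcal C_1$, and by symmetry $r\in\mathcal C_2$.

Suppose $r$ satisfied (1). Then $E_1=b$ forces $B=B_*$, and hence $K=\operatorname{diag}(1,y)$ with $0\le y\le1$. Next, $E_2=b$ forces $g(K)\le0$, that is, $2(1+y)\le1+3y$. This gives $y=1$ and $c=0$, contradicting $R_0>0$.

Therefore $r\notin\mathcal C$. By Theorem 3(a), $r$ is achievable exactly when $\bar\varepsilon+\bar\delta_1+\bar\delta_2\ge1$.
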